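\documentclass[11pt,a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Oh}[1]{\mathcal{O}(#1)}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\x}{\mathsf{x}}
\newcommand{\y}{\mathsf{y}}
\newcommand{\z}{\mathsf{z}}
\newcommand{\ee}{\mathbf{e}}

\begin{document}

\title{The Volume of Upward Three-Dimensional Drawings of Coloured Dags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An \emph{upward three-dimensional grid drawing} of a directed acyclic graph (\emph{dag}) represents the vertices by distinct integer points, and the arcs by non-crossing segments along which the $\z$-coordinate increases. Dujmovi\'c and Wood proved that volume $\Oh{c^4n^2}$ suffices for every $c$-colourable dag on $n$ vertices. We improve this to $\Oh{c^3n^2}$ for all $n$, and to $\Oh{c^2n^2}$ for all $n$ outside a set of logarithmic density $\Oh{(\log^2c)/c}$. The latter bound is tight: for every $c$ and all large $n$, some $c$-colourable dag needs volume $\Omega(c^2n^2)$. Up to a factor of $\log c$, this lower bound holds as soon as $n$ exceeds a fixed power of $c$. For the same values of $n$ as in our upper bound, every undirected $c$-colourable graph has a drawing of volume $\Oh{cn^2}$, which improves the $\Oh{c^2n^2}$ bound of Pach, Thiele and T\'oth.
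\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In three dimensions, straight edges can avoid each other even when the vertices are confined to integer points. The basic question is how much room this takes. A \emph{3D drawing} of a graph maps each vertex $v$ to its own point $(\x(v),\y(v),\z(v))\in\Z^3$, so that no edge, drawn as a segment, contains a third vertex, and two edges meet only in a shared end. It is an $X\times Y\times Z$ \emph{drawing} if it fits in an axis-parallel box with $X$, $Y$ and $Z$ integer points along its sides. For the smallest such box, these numbers are the \emph{width}, \emph{depth} and \emph{height}, and their product is the \emph{volume}. A 3D drawing of a dag is \emph{upward} if the head of each arc is strictly higher than its tail.

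Cohen et al.~\cite{CELR} showed that the complete graph on $n$ vertices needs volume $\Theta(n^3)$. Sparse graphs need much less: $\Oh{n}$ suffices for planar graphs \cite{DJMMUW}, and Balogh and White \cite{BW} obtained $\Oh{n\log n}$ for graphs of bounded degeneracy. For $c$-colourable graphs, Pach, Thiele and T\'oth \cite{PTT} proved an upper bound of $\Oh{c^2n^2}$, and a lower bound of $\Omega(n^2)$ already for $c=2$.

Upward 3D drawings were studied by Poranen \cite{Poranen}, Di Giacomo et al.~\cite{DLMW}, and Dujmovi\'c and Wood \cite{DW}. For $2\leq c\leq n$, let $\vol(n,c)$ be the least number such that every $c$-colourable dag on $n$ vertices has an upward 3D drawing of at most that volume. The main theorem on upward drawings in \cite{DW} is that $\vol(n,c)=\Oh{c^4n^2}$. We know of no later improvement. Our main result determines the dependence on $c$ for most $n$.

\begin{theorem}\label{thm:Main}
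The following hold with absolute implied constants.
\begin{enumerate}
\item[(a)] $\vol(n,c)=\Oh{c^3n^2}$ for all $n\geq c$.
\item[(b)] $\vol(n,c)=\Oh{c^2n^2}$ whenever $\log^3n\leq c\leq e^{\sqrt{\log n}}$. For every $c$, this bound also holds for infinitely many $n$, and the $n$ for which it fails have upper logarithmic density $\Oh{(\log^2c)/c}$.
\item[(c)] $\vol(n,c)=\Omega(c^2n^2)$ for every $c$ and all $n\geq n_0(c)$.
\item[(d)] $\vol(n,c)=\Omega(c^2n^2/\log c)$ for all $n\geq c^K$, where $K$ is an absolute constant, and $\vol(n,c)=\Omega(cn^2)$ for all $n\geq c$.
\end{enumerate}
In particular, $\liminf_{n\to\infty}\vol(n,c)/n^2=\Theta(c^2)$.
\end{theorem}

The theorem falls short of an answer for every pair $(n,c)$. For the exceptional $n$ in (b) a factor of $c$ remains between the bounds, and the function $n_0$ in (c) comes from Szemer\'edi's theorem and grows quickly. Table~\ref{tab:Bounds} compares our results with earlier ones. There $n$ is \emph{good} if it satisfies an arithmetic condition, given in Section~\ref{sec:Coloured}, that covers the cases in (b).

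\begin{table}[htb]
\caption{\label{tab:Bounds}Worst-case volume for $n$ vertices.}
\begin{tabular}{|l|l|lr|lr|}
\hline
family & range & \multicolumn{2}{c|}{previous} & \multicolumn{2}{c|}{this paper}\\\hline
$c$-colourable dags & all $n$ & $\Oh{c^4n^2}$ & \cite{DW} & $\Oh{c^3n^2}$ & \S\ref{sec:Coloured}\\
$c$-colourable dags & good $n$ & $\Oh{c^4n^2}$ & \cite{DW} & $\Oh{c^2n^2}$ & \S\ref{sec:Coloured}\\
$c$-colourable dags & $n\geq n_0(c)$ & $\Omega(n^2)$ & \cite{PTT} & $\Omega(c^2n^2)$ & \S\ref{sec:Lower}\\
$c$-colourable dags & $n\geq c^K$ & $\Omega(n^2)$ & \cite{PTT} & $\Omega(c^2n^2/\log c)$ & \S\ref{sec:Lower}\\
dags with no $\ell$-vertex dipath & good $n$ & $\Oh{\ell^2n^2}$ & \cite{DW} & $\Oh{\ell n^2}$ & \S\ref{sec:Coloured}\\
undirected $c$-colourable graphs & good $n$ & $\Oh{c^2n^2}$ & \cite{PTT} & $\Oh{cn^2}$ & \S\ref{sec:Coloured}\\\hline
\end{tabular}
\end{table}

The upper bounds start from the point set of \cite{PTT} and reduce one coordinate modulo a prime power. This is safe if vertices of the same colour have incongruent heights. In Section~\ref{sec:Schedules} we show how to choose such heights in a prescribed order, and in Section~\ref{sec:Coloured} we construct the drawings. The lower bounds are proved in Section~\ref{sec:Lower}, where the area of the base and the height each contribute a factor of $cn$.

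%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We write $[N]:=\{1,\dots,N\}$ and $\ee(\theta):=\exp(2\pi\sqrt{-1}\,\theta)$. Logarithms are natural unless a base is shown. Colourings of graphs are proper, and colour classes may be empty. The \emph{upper logarithmic density} of a set $S$ of positive integers is $\limsup_N(\log N)^{-1}\sum_{n\in S\cap[N]}1/n$.

We use the prime number theorem, and Ingham's theorem \cite{Ingham} that for $\xi\geq2$ there is a prime between $\xi$ and $\xi+\Oh{\xi^{2/3}}$. The lower bounds use three further results. The first is the large sieve.

\begin{lemma}[see \cite{Montgomery}]\label{lem:Sieve}
For $A\subseteq[Y]$ and $R\geq1$,
\[
\sum_{\substack{r\leq R\\ r\text{ prime}}}\ \sum_{a=1}^{r-1}\Big|\sum_{y\in A}\ee(ay/r)\Big|^2\leq(Y+R^2)|A|.
\]
\end{lemma}

The second is Szemer\'edi's theorem, in the form given by Varnavides' averaging argument.

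\begin{lemma}[\cite{Szemeredi,Varnavides}]\label{lem:Szemeredi}
For all $M\geq3$ and $\beta>0$ there is $\eta>0$ such that, for all large $Z$, every subset of $[Z]$ of size at least $\beta Z$ contains at least $\eta Z^2$ increasing $M$-term arithmetic progressions.
\end{lemma}

The third is a special case of the hypergraph container theorem, which is due to Balogh, Morris and Samotij \cite{BMS} and to Saxton and Thomason \cite{ST}.

\begin{lemma}[{\cite[Corollary 3.6]{ST}}]\label{lem:Containers}
There is a constant $C_0$ with the following property. Let $\HH$ be a $5$-uniform hypergraph with $N$ vertices and average degree $d>0$, in which any two vertices lie in at most $\Delta$ edges. Let $0<\epsilon,\tau<\frac12$ satisfy $C_0\Delta\leq\epsilon\tau^4d$. Then there is a family of at most $\exp(C_0N\tau\log(1/\tau)\log(1/\epsilon))$ vertex sets, called \emph{containers}, such that every independent set lies in a container, and every container spans at most $\epsilon|E(\HH)|$ edges.
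\end{lemma}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Schedules}\label{sec:Schedules}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A \emph{schedule} of length $T$ for a collection of words gives each position a time in $\{0,\dots,T-1\}$, so that times increase along each word, and positions with the same letter have different times. Leighton, Maggs and Rao \cite{LMR} found schedules of optimal order when no word repeats a letter. Our words do repeat letters, but it will be enough to schedule most of them.

The next proof uses the product-form equilibrium of processor-sharing networks \cite{BCMP,Kelly} and the mean value recursion of Reiser and Lavenberg \cite{RL}. Product-form networks have been turned into schedules before, for example by Shah, Walton and Zhong \cite{SWZ}. We prove everything that we need.

\begin{lemma}\label{lem:Partial}
Consider $m$ words of length $D$, in which no letter occurs more than $D/16$ times in total. Then some set of at least $\frac78m$ of the words has a schedule of length $8D$.
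\end{lemma}

\begin{proof}
Regard each word as a circle of circumference $D$, divided into unit arcs labelled by its letters. Put one particle on each circle, so that a state is a point of $(\R/D\Z)^m$. Let $N_a$ be the number of particles on arcs labelled $a$. Each such particle moves forward with speed $1/N_a$.

Let $w:=\prod_aN_a!$. Let $N_a^j$ and $w^j$ be the corresponding quantities when particle $j$ is removed. If particle $j$ is on an arc labelled $a$, then
\begin{equation}\label{eq:Weight}
w=(1+N_a^j)\,w^j.
\end{equation}
Thus its speed is $w^j/w$. Inside each unit cell of the state space, $w$ is constant and the motion is a translation. Across a facet at which particle $j$ changes arcs, the flux density, which is $w$ times the speed of $j$, equals $w^j$ on both sides. The trajectories on which two particles change arcs simultaneously form a null set. Hence the motion preserves the probability measure with density proportional to $w$.

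Write $\E$ for expectation in this measure, and $\E^j$ for expectation in the system without particle $j$. The mean speed of particle $j$ is $\lambda_j:=\int w^j/\int w\leq1$. Let $p_{ja}$ be the fraction of word $j$ occupied by the letter $a$, so that $\sum_jp_{ja}\leq\frac1{16}$. By \eqref{eq:Weight},
\begin{equation}\label{eq:Mean}
\Pr(\text{particle $j$ is on an arc labelled $a$})=\lambda_j\,p_{ja}\,(1+\E^jN_a^j).
\end{equation}
Summing \eqref{eq:Mean} over $j$ gives $\E N_a\leq\frac1{16}(1+\frac1{15})=\frac1{15}$, by induction on the number of words. Summing it over $a$ then gives $\lambda_j\geq\frac{15}{16}$.

Run the system for time $4D$ from a random state. The distance covered by a particle is at most $4D$, and falls short of $4D$ by at most $D/4$ on average. By Markov's inequality it is at least $2D$ with probability at least $\frac78$. Fix an initial state from which at least $\frac78m$ particles cover distance $2D$. Each of them passes once through its whole word from the beginning. For each position of such a word, let $[\alpha,\beta)\subseteq[0,4D]$ be the period spent on its arc during this pass. Note that $\beta-\alpha\geq1$.

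We give the position a time in $[2\alpha,2\beta)\cap\Z$. Times then increase along each word. To make them distinct for a letter $a$, it suffices by Hall's theorem to show that each interval $I$ of integers contains at most $|I|$ of these sets for that letter. The periods concerned all lie in a real interval of length $\frac12(|I|+1)\leq|I|$. The particles on arcs labelled $a$ have total speed at most $1$, so at most $|I|$ such arcs are traversed in that interval.
\end{proof}

\begin{lemma}\label{lem:Heights}
Let $\omega_1\cdots\omega_n$ be a word over $[c]$, and let $Q$ be a positive integer. Then there are integers $0\leq u_1<\dots<u_n\leq43n+2Q$, and a partition of $[n]$ into at most $c+22+704n/Q$ classes, such that within each class the letters $\omega_j$ are equal and the numbers $u_j$ are distinct modulo $Q$.
\end{lemma}

\begin{proof}
If $Q<16$, take $u_j:=j$ and singleton classes. Otherwise let $D$ be the power of two with $16D\leq Q<32D$, and let $m:=\lceil n/D\rceil\leq32n/Q+1$. Pad the word to length $mD$ and cut it into $m$ pieces of length $D$.

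We proceed in rounds $h=0,1,\dots$. At the start of round $h$ there are $m_h\leq m/4^h$ unfinished pieces, each of length $D_h:=D/2^h$. Divide the occurrences of each letter in these pieces into \emph{full} groups of size $\max\{1,D_h/16\}$ and at most one smaller group. There are at most $16m_h$ full groups. Treat each group as a letter. If $D_h\leq16$ then all these letters are distinct, so we can schedule every piece and stop. Otherwise Lemma~\ref{lem:Partial} schedules at least $\frac78m_h$ pieces. Cut each remaining piece in half for the next round, so that $m_{h+1}\leq m_h/4$.

Translate the times used in round $h$ into the interval $[16D-16D_h,\,16D-8D_h)$. These intervals are disjoint and lie in $[0,Q)$. For each round, the positions scheduled in that round from one full group form a class. All other positions with a given letter form one further class. Within a class the times are distinct. Since $\sum_hm_h\leq\frac43m$, there are at most $c+22m$ classes.

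The word is now cut into at most $\frac43m$ scheduled pieces. Number them $0,1,\dots$ from left to right. If position $j$ lies in piece $g$ and has time $t$, let $u_j:=gQ+t$. These numbers increase, are distinct modulo $Q$ within each class, and are less than $\frac43mQ\leq43n+2Q$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Coloured Graphs}\label{sec:Coloured}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The drawings in \cite{PTT,DW} place colour class $i$ at points $(i,iz,z)$ with $z\equiv i^2\pmod q$, up to the order of the coordinates. The following lemma shows that the middle coordinate is only needed modulo a power of $q$.

\begin{lemma}\label{lem:Placement}
Let $q$ be an odd prime and $k\geq1$. Let $\{V_i:1\leq i\leq\frac12(q-1)\}$ be a colouring of a graph $G$. Give each vertex $v$ an integer $u(v)$, so that these integers are distinct modulo $q^{k-1}$ within each $V_i$. Place $v\in V_i$ at
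\[
(i,\ iz\bmod q^k,\ z),\qquad\text{where } z:=q\,u(v)+(i^2\bmod q).
\]
Then the result is a 3D drawing of $G$.
\end{lemma}

\begin{proof}
Each vertex of $V_i$ is congruent to $(i,i^3,i^2)$ modulo $q$. Two vertices of $V_i$ differ by a vector $(0,a,b)$ with $a\equiv ib\pmod{q^k}$ and $q^k\nmid b$. In particular they are at distinct points. Dividing this vector by the largest power of $q$ that divides $b$ gives an integer vector congruent modulo $q$ to a non-zero multiple of $(0,i,1)$.

We claim that four vertices, no three of the same colour, are not coplanar. Form the determinant of three difference vectors that span their affine hull. For two vertices of the same colour, use their difference, divided as above. Modulo $q$, and up to a non-zero factor, the determinant is as follows.
\begin{itemize}
\item For four distinct colours, it is their Vandermonde determinant.
\item For colours $i,i,j,j$, it is $(i-j)^2$.
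\item For colours $i,i,j,l$, it is
\[
\det\begin{pmatrix}0&i&1\\ j-i&j^3-i^3&j^2-i^2\\ l-i&l^3-i^3&l^2-i^2\end{pmatrix}=(j-i)(l-i)(l-j)(l+j).
\]
\end{itemize}
None of these vanishes modulo $q$, since $0<l+j<q$. This proves the claim. Hence edges with four distinct ends are disjoint.

It remains to show that three vertices, not all of one colour, are not collinear. If two of them are in $V_i$, their line lies in the plane $\x=i$, which misses the third. Otherwise their coordinates $(\x,\z)$ reduce modulo $q$ to three distinct points of a parabola.
\end{proof}

From now on let $\gamma:=2^{12}$.

\begin{theorem}\label{thm:Upper}
Let $q\geq\gamma c$ be a prime, and let $k$ be least such that $q^k\geq\gamma n$. Then every $c$-colourable dag on $n$ vertices has an upward $q\times q^k\times\Oh{qn}$ drawing.
\end{theorem}

\begin{proof}
List the vertices $v_1,\dots,v_n$ in a topological order. Apply Lemma~\ref{lem:Heights} to the word of their colours, with $Q:=q^{k-1}$. The classes form a colouring. Since $n/Q\leq q/\gamma$, their number is at most $23c+704q/\gamma\leq\frac12(q-1)$. Now apply Lemma~\ref{lem:Placement} with $u(v_j):=u_j$. The heights increase with $j$, so the drawing is upward. Since $Q<\gamma n$, they are all $\Oh{qn}$.
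\end{proof}

Choosing $q\leq2\gamma c$ gives $q^k<\gamma qn$, which proves Theorem~\ref{thm:Main}(a). A further factor of $c$ is saved when $q^k$ is close to $n$. Let $\Gamma\geq2\gamma$ be a sufficiently large absolute constant. Say that $n$ is \emph{good} for $c$ if some prime in $[\gamma c,\Gamma c]$ has a power in $[\gamma n,\Gamma n]$.

\begin{corollary}\label{cor:Good}
If $n$ is good for $c$, then every $c$-colourable dag on $n$ vertices has an upward $\Oh{c}\times\Oh{n}\times\Oh{cn}$ drawing, with volume $\Oh{c^2n^2}$.\qed
\end{corollary}

Theorem~\ref{thm:Main}(b) follows from this corollary and the next lemma.

\begin{lemma}\label{lem:Good}
If $\log^3n\leq c\leq e^{\sqrt{\log n}}$, then $n$ is good for $c$. For each $c$, infinitely many $n$ are good, and those that are not have upper logarithmic density $\Oh{(\log^2c)/c}$.
\end{lemma}

\begin{proof}
For the first claim, let $k:=\lfloor\log(\gamma n)/\log(\gamma c)\rfloor$ and $\xi:=(\gamma n)^{1/k}$. Then $\gamma c\leq\xi\leq(\gamma c)^{1+1/k}$. The upper bound on $c$ gives $\log(\gamma c)=\Oh{k}$, so $\xi=\Oh{c}$. The lower bound on $c$ gives $k=\Oh{\xi^{1/3}}$. By Ingham's theorem there is a prime $q$ with $\xi\leq q\leq\xi(1+\Oh{\xi^{-1/3}})$. Thus $q=\Oh{c}$ and $\gamma n\leq q^k=\Oh{n}$.

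Now fix $c$, and consider the primes $q\in[\gamma c,2\gamma c]$. Each gives infinitely many good numbers $n=\lfloor q^k/\gamma\rfloor$. Such a prime has a power in $[\gamma n,2\gamma n]$ exactly when $\log(\gamma n)/\log q$ lies, modulo $1$, in a certain arc of length $\beta_q:=\log2/\log q$. This event has logarithmic density $\beta_q$. For distinct primes the ratio $\log q/\log q'$ is irrational. So by the Kronecker--Weyl theorem, their two events hold together with logarithmic density $\beta_q\beta_{q'}$. Hence, in logarithmic density, the number of events that hold has mean $\beta:=\sum_q\beta_q=\Omega(c/\log^2c)$ and variance at most $\beta$. By Chebyshev's inequality, the set on which none holds has density at most $1/\beta$.
\end{proof}

We add two remarks.
\begin{itemize}
\item If $n=c^k$ for a fixed integer $k$, then Theorem~\ref{thm:Upper} gives volume $\Oh{c^2n^2}$, with a constant that depends on $k$. For $k\geq K$ this is within a factor of $\Oh{\log c}$ of Theorem~\ref{thm:Main}(d).
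\item For large $c$, infinitely many $n$ are not good. Indeed, by simultaneous Diophantine approximation, $\gamma n/2$ can be close in ratio to a power of every prime in $[\gamma c,\Gamma c]$. We do not know whether $\vol(n,c)=\Oh{c^2n^2}$ for these $n$.
\end{itemize}

\subsection{Undirected Graphs and Short Paths}

When the order of the heights is not prescribed, the height drops by a factor of $q$.

\begin{theorem}\label{thm:Undirected}
Let $q$ and $k$ be as in Theorem~\ref{thm:Upper}. Every $n$-vertex graph coloured from $[c]$ has a $q\times q^k\times(4n+q)$ drawing in which vertices of smaller colour have smaller $\x$-coordinate. In particular, volume $\Oh{cn^2}$ suffices if $n\geq c$ is good for $c$.
\end{theorem}

\begin{proof}
Let $b:=\lceil4n/q\rceil\leq q^{k-1}$. Split the colour classes into at most $c+q/4\leq\frac12(q-1)$ parts of size at most $b$, numbered in order of colour. Within each part choose distinct values $u(v)\in\{0,\dots,b-1\}$, and apply Lemma~\ref{lem:Placement}. All heights are less than $qb\leq4n+q$.
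\end{proof}

As in \cite{DW}, colour each vertex of a dag by the number of vertices on a longest directed path ending there. Colours then increase along arcs. Exchanging $\x$ and $\z$ in Theorem~\ref{thm:Undirected} gives the following.

\begin{corollary}
If $n\geq\ell$ is good for $\ell$, then every $n$-vertex dag with no directed path on $\ell$ vertices has an upward 3D drawing with volume $\Oh{\ell n^2}$.\qed
\end{corollary}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lower Bounds}\label{sec:Lower}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Since $\vol(n,c)$ is non-decreasing in $n$, we may assume that $n=cs$ for an integer $s$. A \emph{block word} is a concatenation of $s$ permutations of $[c]$, each ending in $c$. For a block word $\omega$, let $G_\omega$ be the dag on $v_1,\dots,v_n$ in which $v_j$ has colour $\omega_j$, and there is an arc from $v_i$ to $v_j$ whenever $i<j$ and $\omega_i\neq\omega_j$.

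Consider an upward drawing of $G_\omega$ with bounding box $[X]\times[Y]\times[Z]$. By symmetry we assume throughout that $X\leq Y$. Consecutive letters of $\omega$ differ, so $\z(v_1)<\dots<\z(v_n)$ and $Z\geq n$.

\begin{lemma}\label{lem:Planes}
\begin{enumerate}
\item[(a)] No plane contains vertices of five colours. In each plane, all but at most six vertices have the same colour.
\item[(b)] At most $3n$ arcs lie in the planes of any one parallel family.
\item[(c)] There is a union $U$ of $c-1$ colour classes such that each vertical line contains at most two vertices of $U$, and no two of the same colour.
\end{enumerate}
\end{lemma}

\begin{proof}
The vertices in a plane induce a planar graph. This gives (b), and excludes five colours. If some colour occurs three times in a plane, then at most two other vertices lie there, as there is no $K_{3,3}$. Otherwise each of at most four colours occurs at most twice. This proves (a).

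Suppose that two colours each have two vertices on a vertical line. These four vertices form either a trapezoid whose diagonals are arcs, or a $4$-cycle drawn on one line. Both are impossible, so at most one colour has such a pair. Finally, three vertices of distinct colours form a triangle and are not collinear. This proves (c).
\end{proof}

\subsection{Width and Depth}

A \emph{slice} is a plane on which $\x$ is constant. By Lemma~\ref{lem:Planes}(a), each slice contains at most $s+6\leq7s$ vertices.

\begin{lemma}\label{lem:Base}
$XY=\Omega(cn)$.
\end{lemma}

\begin{proof}
Counting vertices by slices gives $X\geq c/7$. So we may assume that $Y\leq n/56$. Let $a\leq n/(56X)$ and $b\leq n/(56Y)$ be coprime positive integers. The function $a\x+b\y$ takes at most $n/28$ values on the vertices. By Lemma~\ref{lem:Planes}(a), a plane with $m$ vertices of $U$ contains at least $m-7$ monochromatic pairs from $U$. Hence $a\x+b\y$ is constant on at least $|U|-7n/28\geq n/4$ such pairs.

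By Lemma~\ref{lem:Planes}(c), no pair is counted for two choices of $(a,b)$. There are at most $ns/2$ monochromatic pairs, so there are at most $2s$ choices of $(a,b)$. On the other hand, at least half of the pairs in any grid $[A]\times[B]$ are coprime, because $\sum_pp^{-2}<\frac12$ over the primes $p$. Thus $n^2/(XY)=\Oh{s}$.
\end{proof}

Since $Z\geq n$, this proves the bound $\Omega(cn^2)$ in Theorem~\ref{thm:Main}(d). It also proves the other lower bounds when $c$ is bounded. From now on, $c$ exceeds a sufficiently large absolute constant.

The \emph{size} of a slice is its number of vertices from $U$. Let $\mu$ be a median, over $v\in U$, of the size of the slice containing $v$. Let $U^-$ and $U^+$ be the sets of vertices of $U$ in slices of size at most $\mu$ and at least $\mu$, respectively. Each has at least $n/4$ vertices. Put $L:=n/\mu$. Then $U^+$ meets at most $L$ slices, and
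\[
X\geq L/4,\qquad L\geq c/7,\qquad \mu\leq2Y.
\]

\begin{lemma}\label{lem:Slices}
If $n\geq c^{13}$ and $XY\leq c^2n$, then $XY=\Omega(nL/\log c)$ and $X\leq c^6$.
\end{lemma}

\begin{proof}
Let $t:=\min\{L/64,c^3\}$. Then $t\leq X$. Also $t^2\leq Y$, because $Y^2\geq XY\geq n/4$. In this proof $r$ ranges over the primes in $(t,2t]$. Since $c/448\leq t\leq c^3$, we have $\sum_r1/r=\Theta(1/\log c)$.

A \emph{pair} means an ordered pair of vertices of $U^-$. Let $A_r$ count the pairs with different colours whose $\x$-coordinates agree modulo $r$. Let $B_r$ count those among them whose $\y$-coordinates also agree modulo $r$. We make three estimates.

First we show that
\begin{equation}\label{eq:A}
\sum_rA_r=\Omega(n^2/\log c).
\end{equation}
By Cauchy--Schwarz, at least $n^2/(16r)$ pairs have congruent $\x$-coordinates. At most $n\mu\leq n^2/(32r)$ of them lie in one slice. It remains to discard the monochromatic pairs in different slices. Such a pair, with $\x$-coordinates at distance $d$, is counted $\nu(d)$ times, where $\nu(d)$ is the number of our primes that divide $d$. With $j:=\lceil3\log_2c\rceil$ we have $\nu(d)\leq j+c^{-3}2^{\nu(d)}$. There are at most $n^2/c$ monochromatic pairs, and at most $2n\mu\leq4nY$ pairs for each $d$. Moreover,
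\[
\sum_{d=1}^X2^{\nu(d)}\leq X\prod_r(1+1/r)=\Oh{X}.
\]
So the discarded pairs contribute at most $jn^2/c+\Oh{nXY/c^3}=\Oh{n^2(\log c)/c}$. This proves \eqref{eq:A}.

Next we compare $B_r$ with $A_r$. Let $F_{x,i}(\theta)$ be the sum of $\ee(\theta\y(v))$ over the vertices $v\in U^-$ of colour $i$ in slice $x$. By orthogonality,
\[
B_r=\frac1r\sum_{a=0}^{r-1}\ \sum_{h\bmod r}\bigg(\Big|\sum_i\sum_{x\equiv h}F_{x,i}(a/r)\Big|^2-\sum_i\Big|\sum_{x\equiv h}F_{x,i}(a/r)\Big|^2\bigg).
\]
The term $a=0$ equals $A_r/r$. For $a\neq0$, drop the first square, and apply Cauchy--Schwarz to the second, which involves at most $2X/t$ slices. The $\y$-coordinates in each $F_{x,i}$ are distinct by Lemma~\ref{lem:Planes}(c). So Lemma~\ref{lem:Sieve} gives
\begin{equation}\label{eq:B}
\sum_rB_r\geq\frac1{2t}\sum_rA_r-\frac{2X}{t^2}(Y+4t^2)n\geq\frac1{2t}\sum_rA_r-\frac{10nXY}{t^2}.
\end{equation}

Finally we bound $\sum_rB_r$ from above, using the fact that each pair counted is joined by an arc. By Lemma~\ref{lem:Planes}(b), the pairs with equal $\x$-coordinates or equal $\y$-coordinates contribute $\Oh{nt}$. Suppose that some other pair is counted for at least $j$ primes. Then its arc lies in a vertical plane parallel to an integer vector $(a,b,0)$ with $1\leq a\leq X/t^j$ and $1\leq|b|\leq Y/t^j$. By Lemma~\ref{lem:Planes}(b) there are $\Oh{nXY/t^{2j}}$ such pairs. Summing over $j\geq1$, and using $t^3\leq XY$, we obtain $\sum_rB_r=\Oh{nXY/t^2}$.

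With \eqref{eq:A} and \eqref{eq:B}, this gives $XY=\Omega(nt/\log c)$. Since $XY\leq c^2n$, we must have $t<c^3$, and so $t=L/64$. This proves the first claim. Moreover $X\leq c^2n/Y\leq2c^2L\leq128c^5\leq c^6$.
\end{proof}

\subsection{Height}

So far the block word has been arbitrary. We now choose it at random. The idea is that drawings of small height can produce only a small proportion of all words. Put $M:=c^6$.

Let $\phi$ be a map from a set $S\subseteq[M]$ to $[c]$, and give each point $(x,z)\in S\times[Z]$ the colour $\phi(x)$. Let $\HH(Z,\phi)$ be the hypergraph on $S\times[Z]$ whose edges are the sets of five collinear points with distinct colours. The \emph{shadow} of a set $C\subseteq S\times[Z]$ is $\{(z,\phi(x)):(x,z)\in C\}$.

\begin{lemma}\label{lem:Word}
There are absolute constants $\delta>0$ and $K_0$ such that, for $0<\eta\leq\frac12$ and $n\geq(c/\eta)^{K_0}$, some block word $\omega$ has the following property. Take an upward drawing of $G_\omega$ with $X\leq M$ and $Z\leq c^2n$. Take a map $\phi$ such that at least $n/10$ vertices $v$ have colour $\phi(\x(v))$. Then some vertex set of $\HH(Z,\phi)$ spans fewer than $\eta Z^2$ edges and has a shadow of size more than $\delta cn$.
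\end{lemma}

\begin{proof}
Fix $Z\in[n,c^2n]$ and $\phi$. We first cover the independent sets of $\HH:=\HH(Z,\phi)$ by containers that span fewer than $\eta Z^2$ edges. If $\HH$ itself has fewer than $\eta Z^2$ edges, one container suffices. Otherwise its average degree is at least $\eta Z/M$. Any two vertices lie in at most $M^3$ edges, so $|E(\HH)|\leq M^5Z^2$. Apply Lemma~\ref{lem:Containers} with
\[
\Delta:=M^3,\qquad\epsilon:=\frac{\eta}{2M^5},\qquad\tau:=\Big(\frac{C_0M^4}{\epsilon\eta Z}\Big)^{1/4}.
\]
Here $\tau<\frac12$ if $K_0$ is large. We obtain at most $\exp\big((c/\eta)^{\Oh{1}}n^{3/4}\log n\big)$ containers. There are at most $c^2n(c+1)^M$ choices of $(Z,\phi)$. So for large $K_0$ there are at most $2^n$ containers altogether. Let $\mathcal{F}$ consist of those of their shadows that have size at most $\delta cn$. This family does not depend on $\omega$.

Let $m:=\lceil n/20\rceil$. Say that a shadow $P$ \emph{fits} $\omega$ if there are indices $j_1<\dots<j_m$, none divisible by $c$, and heights $z_1<\dots<z_m$, such that $(z_i,\omega_{j_i})\in P$ for all $i$. Choose $\omega$ uniformly at random. The probability that $h$ given non-final positions of a block carry given letters is at most $(c-1-h)!/(c-1)!\leq(2e/c)^h$, and the blocks are independent. Take a union bound over $P\in\mathcal{F}$, over the $m$-subsets of $P$, and over the sets of indices. The probability that some member of $\mathcal{F}$ fits $\omega$ is at most
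\[
2^n\Big(\frac{e\delta cn}{m}\Big)^m\,2^n\Big(\frac{2e}{c}\Big)^m\leq\big(4^{20}\cdot40e^2\delta\big)^m.
\]
This is less than $1$ for small $\delta$. Fix a word $\omega$ that no member of $\mathcal{F}$ fits.

Now consider a drawing and a map $\phi$ as in the statement. By Lemma~\ref{lem:Planes}(a), the points $(\x(v),\z(v))$ of the vertices $v$ with colour $\phi(\x(v))$ form an independent set of $\HH(Z,\phi)$. So they lie in a container. At least $n/10-s\geq n/20$ of these vertices have an index not divisible by $c$. Thus the shadow of this container fits $\omega$, and is therefore not in $\mathcal{F}$.
\end{proof}

The next theorem completes the proof of Theorem~\ref{thm:Main}.

\begin{theorem}\label{thm:Lower}
There is an absolute constant $K$ such that $\vol(n,c)=\Omega(c^2n^2/\log c)$ for all $n\geq c^K$. Moreover, $\vol(n,c)=\Omega(c^2n^2)$ for all $n\geq n_0(c)$.
\end{theorem}

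\begin{proof}
Take $\omega$ from Lemma~\ref{lem:Word}, with $\eta$ to be specified, and consider an upward drawing of $G_\omega$. We may assume that $XYZ\leq c^2n^2$. Then $XY\leq c^2n$, and $Z\leq c^2n$ by Lemma~\ref{lem:Base}. So Lemma~\ref{lem:Slices} applies, and $X\leq M$. Give each slice a colour shared by all but at most six of its vertices.

For the first bound, take $\eta:=M^{-2}$, and let $\kappa:=10L/c\geq1$. Of the at most $L$ slices that meet $U^+$, discard those whose colour occurs on more than $\kappa$ of them. Fewer than $c/10$ colours are discarded. Let $\phi$ be the colouring of the remaining slices. It gives the correct colour to at least $n/4-n/10-6M\geq n/10$ vertices. Let $C$ be the set provided by Lemma~\ref{lem:Word}.

Suppose that $|C|>9\kappa Z$. For each integer $\sigma$ with $0\leq\sigma\leq Z/M$, the set $C$ is covered by $2Z$ lines of the form $z=\sigma x+b$. A line on which $C$ has at most four colours contains at most $4\kappa$ points of $C$. So at least $\kappa Z\geq Z$ points lie on lines with five or more colours, and there are at least $Z/M$ such lines. Summing over $\sigma$, we find that $C$ spans at least $Z^2/M^2$ edges, a contradiction. Hence $\delta cn<|C|\leq9\kappa Z$, that is, $Z=\Omega(c^2n/L)$. By Lemma~\ref{lem:Slices}, $XYZ=\Omega(c^2n^2/\log c)$.

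For the second bound, take $\eta\leq\frac12$ from Lemma~\ref{lem:Szemeredi} with $\beta:=1/(cM^5)$, and let $n$ be large in terms of $c$. Let $\phi$ be the colouring of all the slices. It gives the correct colour to at least $n-6M$ vertices. Again let $C$ be the set provided by Lemma~\ref{lem:Word}.

Suppose that the shadow of $C$ has size more than $5Z$. Then $C$ has at least five colours at each of at least $Z/c$ heights. So there are $x_1,\dots,x_5$ with distinct colours such that the set
\[
B:=\{z:(x_i,z)\in C\text{ for all }i\in[5]\}
\]
has size at least $\beta Z$. By Lemma~\ref{lem:Szemeredi}, $B$ contains at least $\eta Z^2$ progressions $b+\sigma,\dots,b+M\sigma$. Each gives a different edge $\{(x_i,b+\sigma x_i):i\in[5]\}$ inside $C$, a contradiction. Hence $\delta cn<5Z$. By Lemma~\ref{lem:Base}, $XYZ=\Omega(c^2n^2)$.
\end{proof}

Theorems~\ref{thm:Undirected} and~\ref{thm:Lower} also measure the cost of drawing upward. For all large good $n$, the dag $G_\omega$ in the last proof needs volume $\Theta(c^2n^2)$, whereas its underlying graph can be drawn in volume $\Oh{cn^2}$.

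\begin{thebibliography}{99}

\bibitem{BMS} J.~Balogh, R.~Morris, and W.~Samotij. Independent sets in hypergraphs. \emph{J. Amer. Math. Soc.}, 28:669--709, 2015.

\bibitem{BW} J.~Balogh and E.~P. White. Grid-drawings of graphs in three-dimensions. arXiv:2404.02369, 2024.

\bibitem{BCMP} F.~Baskett, K.~M. Chandy, R.~R. Muntz, and F.~G. Palacios. Open, closed, and mixed networks of queues with different classes of customers. \emph{J. ACM}, 22:248--260, 1975.

\bibitem{CELR} R.~F. Cohen, P.~Eades, T.~Lin, and F.~Ruskey. Three-dimensional graph drawing. \emph{Algorithmica}, 17:199--208, 1997.

\bibitem{DLMW} E.~Di~Giacomo, G.~Liotta, H.~Meijer, and S.~K. Wismath. Volume requirements of 3D upward drawings. \emph{Discrete Math.}, 309:1824--1837, 2009.

\bibitem{DJMMUW} V.~Dujmovi\'c, G.~Joret, P.~Micek, P.~Morin, T.~Ueckerdt, and D.~R. Wood. Planar graphs have bounded queue-number. \emph{J. ACM}, 67(4):22, 2020.

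\bibitem{DW} V.~Dujmovi\'c and D.~R. Wood. Upward three-dimensional grid drawings of graphs. \emph{Order}, 23:1--20, 2006. arXiv:math/0510051.

\bibitem{Ingham} A.~E. Ingham. On the difference between consecutive primes. \emph{Quart. J. Math.}, 8:255--266, 1937.

\bibitem{Kelly} F.~P. Kelly. \emph{Reversibility and Stochastic Networks}. Wiley, 1979.

\bibitem{LMR} F.~T. Leighton, B.~M. Maggs, and S.~B. Rao. Packet routing and job-shop scheduling in $O(\text{congestion}+\text{dilation})$ steps. \emph{Combinatorica}, 14:167--186, 1994.

\bibitem{Montgomery} H.~L. Montgomery. The analytic principle of the large sieve. \emph{Bull. Amer. Math. Soc.}, 84:547--567, 1978.

\bibitem{PTT} J.~Pach, T.~Thiele, and G.~T\'oth. Three-dimensional grid drawings of graphs. In \emph{Advances in Discrete and Computational Geometry}, Contemp. Math. 223, pp.~251--255. Amer. Math. Soc., 1999.

\bibitem{Poranen} T.~Poranen. A new algorithm for drawing series-parallel digraphs in 3D. Technical report, University of Tampere, 2000.

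\bibitem{RL} M.~Reiser and S.~S. Lavenberg. Mean-value analysis of closed multichain queuing networks. \emph{J. ACM}, 27:313--322, 1980.

\bibitem{ST} D.~Saxton and A.~Thomason. Hypergraph containers. \emph{Invent. Math.}, 201:925--992, 2015.

\bibitem{SWZ} D.~Shah, N.~S. Walton, and Y.~Zhong. Optimal queue-size scaling in switched networks. arXiv:1110.4697, 2011.

\bibitem{Szemeredi} E.~Szemer\'edi. On sets of integers containing no $k$ elements in arithmetic progression. \emph{Acta Arith.}, 27:199--245, 1975.

\bibitem{Varnavides} P.~Varnavides. On certain sets of positive density. \emph{J. London Math. Soc.}, 34:358--360, 1959.

\end{thebibliography}

\end{document}
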